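\documentclass[english]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{A Short Proof of Rough Hypoellipticity\\ for the Heat Equation in Dirichlet Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hou and Saloff-Coste proved that local weak solutions of the heat equation in a symmetric regular local Dirichlet space are locally bounded, together with their time derivatives, and are continuous wherever the heat kernel is. They assume (a) an energy inequality for cut-off functions, (b) local ultracontractivity, and (c) an off-diagonal upper bound. We derive all of these conclusions from one local Duhamel formula, whose error term is controlled by one energy estimate. The proof needs only textbook facts about Dirichlet forms, and it makes no use of assumption (a).
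\end{abstract}

\section{Introduction}
This paper gives a short proof of the main theorem of Hou and Saloff-Coste \cite{HS}. Throughout, $X$ is a locally compact separable metric space, $m$ is a Radon measure of full support, and $(\E,\F)$ is a symmetric regular local Dirichlet form on $L^2(X,m)$, possibly with killing. Its heat semigroup is $H_t=e^{-tP}$ and its energy measure is $\Gamma$. The hypotheses of \cite{HS} are as follows.
\begin{itemize}
\item[(i)] \emph{Nice cut-off functions.} For each pair $V\Subset U\Subset X$ in some topological basis and each $C_1\in(0,1)$, there are a cut-off function $\eta$ for the pair and a constant $C_2$ with
\[
\int_X g^2\,d\Gamma(\eta,\eta)\le C_1\int_X\eta^2\,d\Gamma(g,g)+C_2\int_{\supp\eta}g^2\,dm,\qquad g\in\F.
\]
\item[(ii)] \emph{Local ultracontractivity.} For each open $\Omega\Subset X$ there is a nonincreasing function $M_\Omega$ such that, for all small $t>0$,
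\[
\|H_t\|_{L^2(\Omega)\to L^\infty(\Omega)}\le e^{M_\Omega(t)}.
\]
\item[(iii)] \emph{The $L^\infty$ off-diagonal upper bound.} If $V,W\Subset X$ are open sets with disjoint closures, $j\in\mathbb N$ and $a\ge0$, then
\[
\|\partial_t^jH_t\|_{L^1(V)\to L^\infty(W)}=O(t^a)\qquad\text{as }t\to0^+.
\]
\end{itemize}
We prove \cite[Theorem 1.1]{HS} without (i), and using (iii) only for $a=1$.

\begin{theorem}\label{main}
Assume {\rm(ii)} and {\rm(iii)}. Let $I\subset\R$ be an open interval, $U\subset X$ an open set, and $n\ge0$ an integer. Suppose that $f$ is locally in $W^{n,\infty}(I\to L^\infty(U))$ and that $u$ is a local weak solution of $(\partial_t+P)u=f$ on $I\times U$.
\begin{itemize}
\item[\rm(1)] The function $u$ is locally in $W^{n,\infty}(I\to L^\infty(U))$.
\item[\rm(2)] If $V\subset U$ is open and $H_t$ has a density $h(t,x,y)$ that is continuous on $(0,c)\times V\times V$ for some $c>0$, then $u$ has a continuous version on $I\times V$.
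\end{itemize}
\end{theorem}

The only earlier proof we know in this generality is that of \cite{HS}; see also Hou's thesis \cite{Hou}. It first treats globally ultracontractive semigroups, by showing that a family of regularizations of $u$ is Cauchy in $L^\infty$. The companion paper \cite{L2} supplies the calculus of nice cut-off functions, identifies the limit, and shows that the time derivatives of $u$ are again weak solutions. The general case is then reduced to the semigroup killed outside a precompact set. For this, the bounds (iii) must be transferred to the killed semigroup, and the continuity of its kernel must be proved by the Dynkin formula. Our argument needs none of these steps.

The underlying method is the classical one of deducing hypoellipticity from the behavior of a fundamental solution off the diagonal \cite[Section 4.4]{Hormander}. It was applied to heat semigroups by Kusuoka and Stroock \cite{KS}, and on infinite dimensional groups by Bendikov and Saloff-Coste \cite{BSC}. From \cite{HS} we keep the idea of testing the equation against a cut-off backward heat flow $v$ with $L^1$ data. We also keep the division into three terms, which come from the source, the time cut-off and the space cut-off. Our energy estimate is of the type introduced by Gaffney \cite{Gaffney}, and it starts from the standard identity that also underlies the gradient inequality of \cite{L2}.

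The simplification comes from applying that identity to the \emph{outer} part $(1-\eta)v$ of the heat flow. The error is then $\int v^2\,d\Gamma(\eta,\eta)$. By (iii), $v$ is bounded where $\eta$ varies, so the error is controlled for any cut-off function of finite energy. The resulting estimate holds on all of $X$, which makes the killed semigroup unnecessary. It also holds for all time derivatives of $v$, which replaces the time regularity theorem of \cite{L2}. That (i) can be omitted is in keeping with the work of Andres and Barlow \cite{AB}, who obtain cut-off inequalities from heat kernel upper bounds in a more restrictive setting.

Section 2 fixes the definitions and records the energy identity. Section 3 states and proves the local Duhamel formula and deduces Theorem \ref{main}. Section 4 notes two further consequences.

\section{Local weak solutions and cut-off functions}
We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(X,m)$, $\|\cdot\|_p$ for $L^p$ norms, and $\|g\|_\F^2=\E(g,g)+\|g\|_2^2$. Functions on a subset are extended by zero, and a prime denotes a time derivative. The following facts are standard; see \cite[Sections 1.3, 1.4, 2.1 and 3.2]{FOT}.
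\begin{itemize}
\item $H_t$ is self-adjoint and contracts the $L^2$ and $L^\infty$ norms. The operators $P^kH_t$ are bounded on $L^2$ for $t>0$. Also $\E(g_1,g_2)=\langle Pg_1,g_2\rangle$ for $g_1\in\mathcal D(P)$, $g_2\in\F$.
\item $\F_b:=\F\cap L^\infty$, normed by $\|\cdot\|_\F+\|\cdot\|_\infty$, is an algebra with continuous multiplication.
\item If $K$ is a compact subset of an open set $\Omega$, regularity provides a \emph{cut-off function}: some $\eta\in\F\cap C_c(X)$ with $0\le\eta\le1$, $\eta=1$ near $K$, and $\supp\eta\subset\Omega$.
\item $\E(g_1,g_2)=\int d\Gamma(g_1,g_2)+\int g_1g_2\,d\kappa$, where $\kappa$ is the killing measure and quasi-continuous versions are used. On $\F_b$ the Leibniz rule $d\Gamma(g_1g_2,g_3)=g_1\,d\Gamma(g_2,g_3)+g_2\,d\Gamma(g_1,g_3)$ holds.
\item The positive measure $\Gamma(g,g)$ charges neither sets of zero capacity nor open sets on which $g$ is constant. A quasi-continuous function bounded by a constant a.e.\ on an open set obeys the same bound quasi-everywhere on that set.
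\end{itemize}

\begin{definition}[local weak solution, as in \cite{HS}]
Let $f\in L^\infty_{\rm loc}(I\times U)$. A function $u$ is a \emph{local weak solution} of $(\partial_t+P)u=f$ on $I\times U$ if, on each open cylinder $I_0\times\Omega\Subset I\times U$, it agrees a.e.\ with some $w\in L^2(I\to\F)$, and
\begin{equation}\label{weak}
\int_I\big[\E(w,\phi)-\langle w,\phi'\rangle\big]\,dt=\int_I\langle f,\phi\rangle\,dt
\end{equation}
for every $\phi\in C_c^\infty(I\to\F)$ with compact support in $I_0\times\Omega$. By locality, the choice of $w$ does not matter.
\end{definition}

We say that $g$ is locally in $W^{n,\infty}(I\to L^\infty(U))$ if its distributional derivatives $\partial_t^kg$, $0\le k\le n$, belong to $L^\infty_{\rm loc}(I\times U)$. Remark \ref{bochner} covers the variant in which strong measurability with values in $L^\infty$ is also required.

\begin{lemma}\label{cut}
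Let $\eta$ be a cut-off function, put $\theta=1-\eta$, and let $A$ be an open set such that $\eta$ is constant near each point of $X\setminus A$. Then for $g\in\F_b$,
\[
\E(\theta g,\theta g)\le\E(g,\theta^2g)+\E(\eta,\eta)\,\|g\|_{L^\infty(A)}^2.
\]
\end{lemma}
\begin{proof}
By bilinearity and then the Leibniz rule, in which the killing terms cancel,
\[
\E(\theta g,\theta g)-\E(g,\theta^2g)=\E(\eta g,\eta g)-\E(g,\eta^2g)=\int_Xg^2\,d\Gamma(\eta,\eta).
\]
The measure $\Gamma(\eta,\eta)$ is carried by $A$ and has mass at most $\E(\eta,\eta)$. It does not charge the set of zero capacity in $A$ on which $|g|>\|g\|_{L^\infty(A)}$.
\end{proof}

\section{Local boundedness and continuity of local weak solutions}
\subsection{Statement of the local Duhamel formula}
Fix an integer $N\ge0$ and open sets $B\Subset B_1\Subset\Omega\Subset X$. Take a cut-off function $\eta$ that equals $1$ near $\overline{B_1}$ and is supported in $\Omega$, and put
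\[
\theta=1-\eta,\qquad A=\Omega\setminus\overline{B_1}.
\]
Lemma \ref{cut} applies to $\eta$ and $A$, and $\overline A\cap\overline B=\emptyset$. By the dual form of (ii) and by (iii), every sufficiently small $\delta\in(0,1)$ has the following property. For $0<r\le\delta$ and $\varphi\in L^\infty(B)$,
\begin{align}
\|H_r\varphi\|_{L^2(\Omega)}&\le e^{M_\Omega(r)}\|\varphi\|_1,\label{on}\\
\|\partial_r^jH_r\varphi\|_{L^\infty(A)}&\le Cr\|\varphi\|_1,\qquad 0\le j\le N+1.\label{off}
\end{align}
Fix such a $\delta$ and an interval $I_0=(t_0,t_1)$ of length at most $\delta$. From now on, $C$ denotes constants that depend only on the choices made so far.

For $g\in L^2(I_0\times X)$, define the Duhamel integral
\[
Sg(s)=\int_{-\infty}^sH_{s-t}\,g(t)\,dt=\int_0^\infty H_r\,g(s-r)\,dr.
\]

\begin{theorem}\label{rep}
Let $u$ be a local weak solution of $(\partial_t+P)u=f$ on $I\times U$, where $f\in L^\infty_{\rm loc}(I\times U)$ and $I_0\times\Omega\Subset I\times U$. Let $w\in L^2(I\to\F)$ agree with $u$ on $I_0\times\Omega$. Let $J\Subset I_0$ be an open interval, and let $\chi\in C_c^\infty(I_0)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $\overline J$. Then
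\begin{equation}\label{duhamel}
u=S(\chi\eta f)+S(\chi'\eta u)+R\qquad\text{on }J\times B,
\end{equation}
where, for $0\le k\le N$,
\begin{equation}\label{bounds}
\partial_t^kS(\chi'\eta u)\in L^\infty(J\times B),\qquad
\|\partial_t^kR\|_{L^\infty(J\times B)}\le C\|\chi w\|_{L^2(I\to\F)}.
\end{equation}
The constant $C$ does not depend on $J$ or $\chi$.
\end{theorem}

\subsection{Proof of Theorem \ref{rep}}
We first construct the test functions. For $\rho\in C_c^\infty(I_0)$ and $\varphi\in L^\infty(B)$, put
\[
v(t)=\int_0^\infty\rho(t+r)H_r\varphi\,dr,\qquad z(t)=\theta v(t).
\]
Since $H_r$ contracts both norms, $v$ is smooth as a map from $\R$ to $L^2\cap L^\infty$, and $v^{(k)}$ is obtained by replacing $\rho$ with $\rho^{(k)}$. Integration by parts in $r$, with the closedness of $P$, gives $v(t)\in\mathcal D(P)$ and
\begin{equation}\label{backward}
Pv-v'=\rho\varphi.
\end{equation}
Thus $Pv$ is smooth in $L^2$ as well. It follows that $v$, $\eta v$ and $z$ belong to $C^\infty(\R\to\F_b)$. They vanish, with all their derivatives, for $t\ge t_1$.

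\begin{lemma}\label{key}
Suppose that $\|\rho\|_1\le1$ and $\|\varphi\|_1\le1$. Then for $0\le k\le N+1$,
\begin{equation}\label{outer}
\sup_{t\in I_0}\|z^{(k)}(t)\|_2^2+\int_{I_0}\|z^{(k)}(t)\|_\F^2\,dt\le C.
\end{equation}
Moreover, for each $d\in(0,\delta]$ there is a constant $C_d$, independent of $\rho$ and $\varphi$, such that
\begin{equation}\label{far}
\|v^{(k)}(t)\|_2\le C_d\qquad\text{if }t\in I_0\text{ and }\operatorname{dist}(t,\supp\rho)\ge d.
\end{equation}
\end{lemma}
\begin{proof}
Let $t\in I_0$, so that $\rho(t+r)=0$ for $r\ge\delta$. Restrict the formula for $v^{(k)}(t)$ to $A$ and integrate by parts $k$ times in $r$. The boundary terms at $r=0$ vanish by \eqref{off}, and so
\[
\|v^{(k)}(t)\|_{L^\infty(A)}=\Big\|\int_0^\delta\rho(t+r)\,\partial_r^kH_r\varphi\,dr\Big\|_{L^\infty(A)}\le C.
\]
Since $\theta\varphi=0$, equation \eqref{backward} for $\rho^{(k)}$ gives
\[
\E(v^{(k)},\theta^2v^{(k)})=\langle v^{(k+1)},\theta^2v^{(k)}\rangle=\tfrac12\tfrac{d}{dt}\|z^{(k)}\|_2^2.
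\]
Lemma \ref{cut} therefore yields
\[
\E(z^{(k)},z^{(k)})-\tfrac12\tfrac{d}{dt}\|z^{(k)}\|_2^2\le C\qquad\text{on }I_0.
\]
Integrating from $t$ to $t_1$, where $z^{(k)}$ vanishes, proves \eqref{outer}.

Now suppose that $\rho=0$ on $[t-d,t+d]$, and put $\tau=t+d/2$. For $s$ near $t$ we have $v(s)=H_{\tau-s}v(\tau)$, and hence $v^{(k)}(t)=P^kH_{d/2}v(\tau)$. It remains to bound $\|v(\tau)\|_2$. Only times $r\in[d/2,\delta]$ contribute to the integral defining $v(\tau)$. So \eqref{on} and \eqref{outer} give
\[
\|v(\tau)\|_2\le\|\eta v(\tau)\|_2+\|z(\tau)\|_2\le e^{M_\Omega(d/2)}+C.\qedhere
\]
\end{proof}

We now define $R\in L^2(J\times B)$ by \eqref{duhamel} and prove \eqref{bounds}. Let $\rho\in C_c^\infty(J)$ and $\varphi\in L^\infty(B)$. By Fubini's theorem and the symmetry of $H_t$,
\begin{equation}\label{adjoint}
\int\rho\,\langle Sg,\varphi\rangle\,dt=\int\langle g,v\rangle\,dt,\qquad g\in L^2(I_0\times X).
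\end{equation}
Since $\eta v=v-z$, equation \eqref{backward} shows that, for a.e.\ $t\in I_0$,
\[
\E(w,\eta v)-\langle w,\eta v'\rangle=\rho\,\langle u,\varphi\rangle-\big[\E(w,z)-\langle w,z'\rangle\big].
\]
Take $\phi=\chi\eta v$ in \eqref{weak}. As $\chi\rho=\rho$, we obtain
\[
\int\rho\,\langle u,\varphi\rangle\,dt=\int\langle\chi\eta f+\chi'\eta u,\,v\rangle\,dt+\int\chi\big[\E(w,z)-\langle w,z'\rangle\big]\,dt.
\]
By \eqref{adjoint}, the last integral equals $\int\rho\,\langle R,\varphi\rangle\,dt$. Replacing $\rho$ with $\rho^{(k)}$ in this identity and in \eqref{adjoint} gives
\begin{align*}
\int\rho^{(k)}\langle R,\varphi\rangle\,dt&=\int\chi\big[\E(w,z^{(k)})-\langle w,z^{(k+1)}\rangle\big]\,dt,\\
\int\rho^{(k)}\langle S(\chi'\eta u),\varphi\rangle\,dt&=\int\langle\chi'\eta u,\,v^{(k)}\rangle\,dt.
\end{align*}
Let $k\le N$, $\|\rho\|_1\le1$ and $\|\varphi\|_1\le1$. By \eqref{outer} and the Cauchy--Schwarz inequality, the first line is at most $C\|\chi w\|_{L^2(I\to\F)}$ in absolute value. Choose $d\in(0,\delta]$ with $\operatorname{dist}(J,\supp\chi')\ge d$. By \eqref{far}, the second line is at most $C_d\int\|\chi'\eta u\|_2\,dt$ in absolute value.

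These two estimates give \eqref{bounds} by duality. Indeed, suppose that $g\in L^2(J\times B)$ satisfies $|\int\rho^{(k)}\langle g,\varphi\rangle\,dt|\le K$ for all such $\rho$ and $\varphi$. Taking for $\rho$ the translates of a mollifier shows that the time mollifications $g_\epsilon$ satisfy $|\partial_t^kg_\epsilon|\le K$ a.e., away from the endpoints of $J$. Letting $\epsilon\to0$ and using weak-$*$ compactness gives $\|\partial_t^kg\|_{L^\infty(J\times B)}\le K$. \qed

\subsection{Proof of Theorem \ref{main}}
If $g$ is bounded and vanishes outside a time interval of length $\ell$, the $L^\infty$ contractivity of $H_t$ gives
\begin{equation}\label{markov}
\|Sg\|_\infty\le\ell\,\|g\|_\infty.
\end{equation}

\begin{proof}[Proof of {\rm(1)}]
Every point of $I\times U$ lies in a cylinder $J\times B$ to which Theorem \ref{rep} applies with $N=n$. The last two terms of \eqref{duhamel} have bounded time derivatives up to order $n$, by \eqref{bounds}. Since $S$ is a convolution in time, the first term satisfies $\partial_t^kS(\chi\eta f)=S\big(\eta\,\partial_t^k(\chi f)\big)$. This is bounded for $k\le n$ by \eqref{markov}.
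\end{proof}

\begin{proof}[Proof of {\rm(2)}]
Apply Theorem \ref{rep} with $N=0$, $\Omega\Subset V$ and $\delta<c$. On $J\times B$ the middle term of \eqref{duhamel} has the version
\[
(s,x)\longmapsto\int_{t_0}^{\inf J}\!\!\int_\Omega h(s-t,x,y)\,\chi'(t)\eta(y)u(t,y)\,dm(y)\,dt.
\]
Here $s-t\in[d,\delta]$ whenever $\chi'(t)\ne0$, with $d>0$ as above. This version is continuous, because $h$ is uniformly continuous on $[d,\delta]\times\overline\Omega\times\overline\Omega$ and $u$ is integrable on $I_0\times\Omega$. If $\chi$ is supported in an interval $I_1\subset I_0$, then \eqref{markov} and \eqref{bounds} give
\[
\|u-S(\chi'\eta u)\|_{L^\infty(J\times B)}\le|I_1|\,\|f\|_{L^\infty(I_0\times\Omega)}+C\|w\|_{L^2(I_1\to\F)}.
\]
With $I_0$ and $w$ fixed, the right side tends to $0$ as $I_1$ shrinks to a point.

Thus, given $\epsilon>0$, each point of $I_0$ has a neighborhood $J$ such that $u$ is within $\epsilon$ of a continuous function in $L^\infty(J\times B)$. A partition of unity in time produces a continuous function $u_\epsilon$ on $I_0\times B$ with $\|u-u_\epsilon\|_{L^\infty(I_0\times B)}\le\epsilon$. Since $m$ has full support, the $u_\epsilon$ converge uniformly as $\epsilon\to0$, and the limit is a continuous version of $u$. Countably many cylinders $I_0\times B$ cover $I\times V$, and the continuous versions agree on overlaps.
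\end{proof}

\begin{remark}\label{bochner}
Part (1) also holds if $W^{n,\infty}(I\to L^\infty(U))$ is read as a Bochner space in both hypothesis and conclusion. Take $N=n+1$. The last two terms of \eqref{duhamel} then have $n+1$ bounded time derivatives, so they lie in $C^n(J\to L^\infty(B))$. For $k\le n$, the function $g=\eta\,\partial_t^k(\chi f)$ is Bochner integrable in $L^\infty$, and so
\[
\|Sg(s+\tau)-Sg(s)\|_\infty\le\int_\R\|g(t+\tau)-g(t)\|_\infty\,dt\longrightarrow0\qquad(\tau\to0).
\]
Hence $u\in C^n(J\to L^\infty(B))$.
\end{remark}

\section{Applications}
The general framework and the bilinear form setting of \cite[Section 4]{HS} concern functions whose restrictions are local weak solutions for a Dirichlet form on an open subset of $X$. Theorem \ref{main} applies directly to that form. The conclusions in both settings therefore hold without assumption (i).

Lemma \ref{key} also gives the local boundedness of the heat kernel, which is obtained in \cite[Section 5.1]{HS} from the main theorem.

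\begin{corollary}
Assume {\rm(ii)} and {\rm(iii)}. For every open $B\Subset X$ and every $\tau>0$,
\[
\sup_{t\ge\tau}\|H_t\|_{L^1(B)\to L^2(X)}<\infty,\qquad
\sup_{t\ge\tau}\|H_t\|_{L^1(B)\to L^\infty(B)}<\infty.
\]
\end{corollary}
\begin{proof}
Let $0<r<\min\{\tau,|I_0|\}$ and choose $s$ with $s,s+r\in I_0$. In \eqref{far} with $k=0$ and $d=r/2$, let $\rho$ tend to the Dirac mass at $s+r$. This gives $\|H_r\varphi\|_2\le C_{r/2}\|\varphi\|_1$ for $\varphi\in L^\infty(B)$. The first bound follows by $L^2$ contractivity and density. The second follows from the first and the identity $\langle H_t\varphi,\psi\rangle=\langle H_{t/2}\varphi,H_{t/2}\psi\rangle$.
\end{proof}

\end{document}
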